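\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\VP}{\mathrm{VP}}
\newcommand{\ORD}{\mathrm{ORD}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\forces}{\Vdash}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title[Optimal preservation under class forcing]{Optimal preservation of $C^{(n)}$-extendible cardinals under class forcing}
\author{Claude}
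\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E55. Secondary: 03E35, 03E40.}

\begin{abstract}
We determine exactly how much $C^{(n)}$-extendibility survives a definable Easton iteration of increasingly directed closed forcings. For all $m\geq1$ and $n\geq0$, every such $\Delta_{m+1}$-definable iteration forces every $C^{(n+m)}$-extendible cardinal to be $C^{(n)}$-extendible. This removes weak homogeneity, the Mahloness of $\ORD$ and the restriction $m\leq n$ from a theorem of Bagaria and Poveda. We prove that the bound is best possible: after one particular iteration of this kind, the $C^{(n)}$-extendible cardinals are precisely the $C^{(n+m)}$-extendible cardinals of the ground model. Thus a cardinal is extendible if and only if it is supercompact after every such $\Delta_2$-definable iteration. We also prove a Laver-style theorem: after a preparation, the $C^{(n)}$-extendibility of $\delta$ can be restored following any $\delta$-directed closed forcing, while keeping a prescribed initial segment of the universe.
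\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the effect of class forcing on the large cardinals lying between supercompactness and \emph{Vop\v{e}nka's Principle} ($\VP$).

Laver \cite{Lav} showed that a supercompact cardinal $\delta$ can be made indestructible by $\delta$-directed closed forcing. Extendible cardinals behave in the opposite way: by Bagaria, Hamkins, Tsaprounis and Usuba \cite{BHTU}, every nontrivial $\delta$-directed closed set forcing destroys the extendibility of $\delta$. The positive results concern \emph{suitable} iterations, that is, Easton iterations of length $\ORD$ whose iterands are eventually $\mu$-directed closed for every $\mu$. Brooke-Taylor \cite{BT} proved that every definable suitable iteration preserves $\VP$, and Tsaprounis \cite{Tsa} proved that the standard iteration for the GCH preserves $C^{(n)}$-extendible cardinals.

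Here $C^{(n)}$ is the $\Pi_n$-definable club of ordinals $\alpha$ with $V_\alpha\prec_{\Sigma_n}V$. For $n\geq 1$, a cardinal $\delta$ is \emph{$C^{(n)}$-extendible} if each $V_\lambda$, $\lambda>\delta$, admits an elementary embedding $j$ into some $V_\theta$ with critical point $\delta$ and $\lambda<j(\delta)\in C^{(n)}$ (\cite{BCMR,Bag}). For $n=1$ this is extendibility. By \emph{$C^{(0)}$-extendible} we mean supercompact. The hierarchy is strict, since a $C^{(n+1)}$-extendible cardinal is a limit of $C^{(n)}$-extendible cardinals.

The general theory is due to Bagaria and Poveda \cite{BP}. Suppose that $1\leq m\leq n$, that $\ORD$ is $\mathbf{\Pi}_{m+n+1}$-Mahlo, and that $\PP$ is a weakly homogeneous $\Delta_{m+1}$-definable suitable iteration. Their Theorem 5.4, with Corollaries 4.3 and 5.12, shows that $C^{(n+m)}$-extendible cardinals are $C^{(n)}$-extendible in $V^\PP$. Their Theorem 7.5 shows that no level is lost for a narrower class of weakly homogeneous $\Delta_2$-definable iterations, called \emph{fitting}. These results do not say whether the loss of $m$ levels is real. We show that it is, and that the side conditions are unnecessary.

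Say that a stage $\eta\geq\alpha$ \emph{settles} $\alpha$ if $\PP$ forces $V[\dot G]_\alpha=V[\dot G_\eta]_\alpha$. Let $C(\PP)$ be the class of those $\mu$ such that all iterands from stage $\mu$ on are forced to be $\mu$-directed closed. Definability of $\PP$ always means definability of the function $\eta\mapsto\PP_\eta$.

\begin{theo}\label{A}
Let $m,n<\omega$, let $\delta$ be $C^{(n+m)}$-extendible, and let $\PP$ be a suitable iteration. Assume one of the following, where parameters from $V_\delta$ are allowed.
\begin{enumerate}
\item $m\geq1$ and $\PP$ is $\Delta_{m+1}$-definable.
\item $\PP$ is $\Delta_{m+2}$-definable, and so is some function assigning to each ordinal a stage that settles it. If $n=0$, then also $\delta\in C(\PP)$.
\end{enumerate}
Then $\PP$ forces that $\delta$ is $C^{(n)}$-extendible.
\end{theo}

The case $m=0$ of (2) contains the theorem on fitting iterations. The next theorem shows that no hypothesis on $\delta$ weaker than the one above will do.

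\begin{theo}\label{B}
For each $m\geq1$ there is a weakly homogeneous suitable iteration $\mathbb S^m$, $\Delta_{m+1}$-definable without parameters, such that for every generic $G\subseteq\mathbb S^m$, every $n<\omega$ and every $\delta$,
\[
V[G]\models\text{``$\delta$ is $C^{(n)}$-extendible''}\iff V\models\text{``$\delta$ is $C^{(n+m)}$-extendible''}.
\]
\end{theo}

\begin{cor}\label{char}
Let $m\geq1$ and $n\geq0$. A cardinal $\delta$ is $C^{(n+m)}$-extendible if and only if it is forced to be $C^{(n)}$-extendible by every suitable iteration that is $\Delta_{m+1}$-definable with parameters in $V_\delta$.
\end{cor}

The same method shows that the destruction found in \cite{BHTU} can be repaired, after a preparation.

\begin{theo}\label{C}
Let $n\geq1$ and let $\delta$ be $C^{(n)}$-extendible. There is a forcing $\LL\subseteq V_\delta$ with the following property. For every $\LL$-name $\dot\QQ$ for a $\delta$-directed closed set forcing and every ordinal $\gamma$, there is a definable class forcing projecting onto $\LL*\dot\QQ$ which preserves $\mathrm{ZFC}$, adds no set of rank below $\gamma$ to $V^{\LL*\dot\QQ}$, and forces that $\delta$ is $C^{(n)}$-extendible.
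\end{theo}

Several ingredients come from earlier work. We rely on the Magidor-like characterization of $C^{(n)}$-extendibility in \cite{BP}. The use of a density of master conditions in place of homogeneity appears in \cite{BT} and \cite[\S9]{BP}. Embeddings are restricted to the ground model by Hamkins' method of approximation \cite{Ham03}, which is applied to $C^{(n)}$-extendible cardinals in \cite{GOP}. Hamkins remarks in \cite[\S3]{Ham16} that adding a class club can separate consecutive levels of $\VP$; Theorem \ref{B} is different in kind, as it computes the whole hierarchy of the extension. The preparation in Theorem \ref{C} adapts the stretchable sets of \cite[Theorem 2]{Ham16}.

The paper is organized as follows. Section 2 recasts $C^{(n)}$-extendibility as a reflection property of $\Sigma_{n+2}$ classes, and Section 3 computes the complexity of the forcing relation. Theorem \ref{A} is proved in Section 4. Section 5 contains the proof of Theorem \ref{B}, the exact bounds for fragments of $\VP$, and a correction to \cite[\S9]{BP}. In Section 6 we prove Theorem \ref{C} and use it to remove an extra hypothesis from a result of Goldberg \cite{Gol}. All statements are schemes in $m$ and $n$.

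\section{$C^{(n)}$-extendibility as a reflection property}

We borrow the following term from \cite{HLN}.

\begin{defi}
A \emph{small embedding for $\delta$} is an elementary $j:V_{\bar\Lambda}\to V_\Lambda$ with $\bar\Lambda<\delta<\Lambda$, $\ \bar\Lambda,\Lambda\in C^{(1)}$, and $j(\crit(j))=\delta$. For $x\in\ran(j)$ we write $\bar x$ for $j^{-1}(x)$.
\end{defi}

For such a $j$, both $\bar\delta=\crit(j)$ and $\delta$ are inaccessible. If $x\in V_\delta\cap\ran(j)$, then $\bar x\in V_{\bar\delta}$, and so $\bar x=x$.

\begin{theo}[Magidor \cite{Mag} for $n=0$; {\cite[Theorems 2.1 and 2.4]{BP}}]\label{magidor}
A cardinal $\delta$ is $C^{(n)}$-extendible if and only if for every $\Lambda\in C^{(n+1)}$ above $\delta$ and every $b\in V_\Lambda$ there is a small embedding $j:V_{\bar\Lambda}\to V_\Lambda$ for $\delta$ with $\bar\Lambda\in C^{(n+1)}$ and $b\in\ran(j)$.
\end{theo}

\begin{defi}
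We say that $\delta$ \emph{reflects} a class $A$ if for every $a\in A$ and every set $b$ there is a small embedding $j$ for $\delta$ with $a,b\in\ran(j)$ and $\bar a\in A$.
\end{defi}

\begin{lemma}\label{reflect}
For $n\geq0$, $\delta$ is $C^{(n)}$-extendible if and only if it reflects every class that is $\Sigma_{n+2}$-definable with parameters in $V_\delta$.
\end{lemma}

\begin{proof}
Suppose that $\delta$ is $C^{(n)}$-extendible and $\varphi(a,z)$ holds, where $\varphi$ is $\Sigma_{n+2}$ and $z\in V_\delta$. Given $b$, choose $\Lambda\in C^{(n+1)}$ above $\delta$ such that $V_\Lambda$ contains $a$, $b$ and a witness for $\varphi(a,z)$. Apply Theorem \ref{magidor} to $\langle a,b,z\rangle$. Since $\bar z=z$, we have $V_{\bar\Lambda}\models\varphi(\bar a,z)$. Since $\bar\Lambda\in C^{(n+1)}$, this statement is true.

Conversely, let $\Lambda\in C^{(n+1)}$ be above $\delta$ and let $b\in V_\Lambda$. As $\delta$ reflects $C^{(n+1)}$, there is a small embedding $j$ with $\Lambda,b\in\ran(j)$ and $\bar\Lambda\in C^{(n+1)}$. Then $j\rest V_{\bar\Lambda}$ is as required by Theorem \ref{magidor}.
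\end{proof}

\section{Suitable iterations and their forcing relation}

A poset is \emph{$\mu$-directed closed} if each directed subset of size less than $\mu$ has a lower bound. In an \emph{Easton iteration} with iterands $\dot\QQ_\xi$, a condition of $\PP_\eta$ is a function $p$ whose domain is a subset of $\eta$ bounded below every inaccessible cardinal. Each $p(\xi)$ is a $\PP_\xi$-name for an element of $\dot\QQ_\xi$, of least rank among the names forced equal to it. Outside $\dom(p)$ we read $p(\xi)$ as the trivial condition. Thus $\PP_\xi\subseteq\PP_\eta$ for $\xi<\eta$, and the poset $\PP_\eta$ determines $\eta$, the earlier stages and their iterands.

For $\eta\leq\zeta$, the quotient $\PP_\zeta/G_\eta$ consists of the $r\in\PP_\zeta$ with $r\rest\eta\in G_\eta$. In it, $r$ is below $r'$ if $t\cup r\rest[\eta,\zeta)\leq r'$ for some $t\in G_\eta$. The following lemma is standard. We prove it because we make no covering assumption on $\PP_\eta$.

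\begin{lemma}\label{tail}
Suppose that $\mu$ and $|\PP_\eta|$ are smaller than every inaccessible cardinal above $\eta$, and that $\dot\QQ_\xi$ is forced to be $\mu$-directed closed for $\eta\leq\xi<\zeta$. Let $\dot D$ be a $\PP_\eta$-name for a directed subset of $\PP_\zeta/\dot G_\eta$ of size less than $\mu$. Then some $q\in\PP_\zeta$ with $\dom(q)\subseteq[\eta,\zeta)$ is forced to be a lower bound of $\dot D$. In particular, the quotient is $\mu$-directed closed and $q\forces\dot D\subseteq\dot G_\zeta$.
\end{lemma}

\begin{proof}
At most $|\PP_\eta|\cdot|\mu|$ conditions $r$ can be forced into $\dot D$. So the union $E$ of the sets $\dom(r)\setminus\eta$, for these $r$, is bounded below every inaccessible cardinal. For $\xi\in E$, let $q(\xi)$ name a lower bound of $\{r(\xi):r\in\dot D\}$ if this set is directed, and the trivial condition otherwise. We show by induction on $\xi\in[\eta,\zeta]$ that
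\[
t\cup q\rest\xi\leq r\rest\xi\quad\text{whenever $t\in\PP_\eta$, $t\leq r\rest\eta$ and $t\forces r\in\dot D$.}
\]
Only the successor step needs an argument. If the statement holds at $\xi$, then $q\rest\xi$ forces $r\rest\xi\in\dot G_\xi$ for all $r\in\dot D$. Suppose that $q\rest\xi\in G_\xi$. Given $r_0,r_1\in D$, choose $r\in D$ and $t\in G_\eta$ with $t\cup r\rest[\eta,\zeta)\leq r_0,r_1$. Then $t\cup r\rest[\eta,\xi)$ is in $G_\xi$ and forces $r(\xi)\leq r_0(\xi),r_1(\xi)$. So $\{r(\xi):r\in D\}$ is directed and $q(\xi)$ is a lower bound of it. This gives the statement at $\xi+1$.
\end{proof}

Call a limit ordinal $\eta$ a \emph{closure stage} if $\PP_\xi\in V_\eta$ for all $\xi<\eta$. In that case $\PP_\eta\subseteq V_{\eta+1}$, so the size requirements of Lemma \ref{tail} hold for every $\mu\leq\eta$.

Now let $\PP=\bigcup_{\eta\in\ORD}\PP_\eta$ be suitable. Then the forcing theorem holds for $\PP$, and $\PP$ preserves ZFC (see \cite[\S5]{BP}). Let $\mathcal L$ be the language of set theory with a predicate for the graph of $\eta\mapsto\PP_\eta$. If $\PP$ is not definable, we assume Separation and Replacement for $\mathcal L$. If $\PP$ is $\Delta_{k+1}$-definable, then bounded $\mathcal L$-formulas are $\Delta_{k+1}$, so $\Sigma^{\mathcal L}_i$ formulas are $\Sigma_{k+i}$ for $i\geq1$.

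\begin{lemma}\label{settle}
Every ordinal is settled by all sufficiently large stages.
\end{lemma}

\begin{proof}
A stage above one that settles $\alpha$ also settles $\alpha$. We find one such stage by induction on $\alpha$, taking suprema at limits. Suppose that $\theta$ settles $\alpha$, and choose $\mu$ with $\forces_{\PP_\theta}|V[\dot G_\theta]_\alpha|<\mu$. Let $\eta>\theta,\mu$ be a closure stage from which on all iterands are $\mu$-directed closed. By Lemma \ref{tail}, no subset of $V[G]_\alpha$ is added after stage $\eta$. So $\eta$ settles $\alpha+1$.
\end{proof}

\begin{defi}
A \emph{schedule} for $\PP$ is a class $S$ of triples $\langle\alpha,\eta,\PP_\eta\rangle$, with $\eta$ settling $\alpha$, such that for each $\alpha$ the triple belongs to $S$ for all sufficiently large $\eta$.
\end{defi}

We use the standard fact that, for set forcing and $k\geq1$, the forcing relation for a $\Sigma_k$ (resp.\ $\Pi_k$) formula is $\Sigma_k$ (resp.\ $\Pi_k$), uniformly in the poset.

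\begin{lemma}\label{compl}
Let $\PP$ be suitable.
\begin{enumerate}
\item $\PP$ has a $\Sigma_2^{\mathcal L}$-definable schedule.
\item Let $K$ be the class of pairs $\langle\mu,\theta\rangle$ such that $\dot\QQ_\eta$ is forced to be $\mu$-directed closed for all $\eta\geq\theta$. Then $K$ is $\Pi_1^{\mathcal L}$-definable. If $\delta$ reflects $K$, then $\delta\in C(\PP)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A stage $\eta\geq\alpha$ settles $\alpha$ if and only if there is a $\PP_\eta$-name $\dot X$ such that $\forces_{\PP_\zeta}\dot X=V[\dot G_\zeta]_\alpha$ for all $\zeta\geq\eta$. Since ``$X=V_\alpha$'' is $\Pi_1$, this is $\Sigma_2^{\mathcal L}$.

(2) Directed closure is a $\Pi_1$ property, which gives the complexity of $K$. Given $\mu<\delta$, choose $\theta$ with $\langle\mu,\theta\rangle\in K$ and reflect this pair. We get $\langle\mu,\bar\theta\rangle\in K$ with $\bar\theta<\delta$. As $\mu<\delta$ was arbitrary, $\delta\in C(\PP)$.
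\end{proof}

In the next proposition and in Theorem \ref{general}, complexity may be measured either in the language of set theory or in $\mathcal L$. The letter $\tau$ stands for a finite tuple of names.

\begin{prop}\label{forcingrel}
Suppose that $\PP$ has a $\Sigma_r$-definable schedule $S$, where $r\geq2$. For each $\Sigma_k$ formula $\varphi$ of set theory, $k\geq2$, there is a class $F_\varphi$, $\Sigma_{r+k-2}$-definable from the same parameters, such that:
\begin{itemize}
\item[(i)] if $\langle p,\tau\rangle\in F_\varphi$, then $p\forces_\PP\varphi(\tau)$;
\item[(ii)] if $p\forces_\PP\varphi(\tau)$, then $\langle q,\tau\rangle\in F_\varphi$ for some $q\leq p$.
\end{itemize}
\end{prop}

\begin{proof}
From $S$ we read off $\Sigma_r$ definitions of $\PP$, of its order, and of the class of $\PP$-names.

Let $k=2$. Then $\varphi(x)$ is equivalent in ZFC to $\exists\alpha\,\varphi^*(x,\alpha)$, where $\varphi^*(x,\alpha)$ has the form ``$x\in V_\alpha$ and $V_\alpha\models\psi(x)$''. Put $\langle p,\tau\rangle\in F_\varphi$ if there is $\langle\alpha,\eta,Y\rangle\in S$ such that $p\in Y$, $\tau$ consists of $Y$-names, and $p\forces_Y\varphi^*(\tau,\check\alpha)$. This is $\Sigma_r$. Clause (i) holds because $\eta$ settles $\alpha$. For (ii), extend $p$ to decide a witness $\alpha$, and take $\eta$ large enough.

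Now let $\varphi(x)$ be $\exists y\,\neg\chi(x,y)$, where $\chi$ is $\Sigma_k$. Put $\langle p,\tau\rangle\in F_\varphi$ if $p\in\PP$, $\tau$ consists of names, and there is a name $\sigma$ such that no $q\leq p$ has $\langle q,\tau^\frown\sigma\rangle\in F_\chi$. This is $\Sigma_{r+k-1}$. By (i) and (ii) for $\chi$, the requirement on $\sigma$ says exactly that $p\forces_\PP\neg\chi(\tau,\sigma)$. Both clauses for $\varphi$ follow.
\end{proof}

\section{The preservation theorem}

The next lemma takes the place of homogeneity. The point is that a master condition can absorb $\bar p$, and then it automatically forces $p$ into the generic filter.

\begin{lemma}\label{master}
Let $\delta\in C(\PP)$ and $\eta>\delta$. Let $j$ be a small embedding for $\delta$ with $j(\bar\eta)=\eta$ and $j(\PP_{\bar\eta})=\PP_\eta$, and let $p=j(\bar p)\in\PP_\eta$. Then there is $q\in\PP_\eta$ such that $q\leq p,\bar p$ and $q\forces j[\dot G_{\bar\eta}]\subseteq\dot G_\eta$.
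\end{lemma}

\begin{proof}
We have $\bar\delta<\bar\eta<\delta$. For $\xi<\bar\delta$, the poset $\PP_\xi$ is defined from $\PP_{\bar\eta}$ and $\xi$, so $j(\PP_\xi)=\PP_\xi$. As $j$ moves every ordinal of its domain from $\bar\delta$ on, $\PP_\xi\in V_{\bar\delta}$. By elementarity, $\delta$ is a closure stage.

If $r\in\PP_{\bar\eta}$, then $r\rest\bar\delta\in V_{\bar\delta}$, because $\bar\delta$ is inaccessible. Hence $j(r)\rest\delta=r\rest\bar\delta$. So $j[\dot G_{\bar\eta}]$ is given by a $\PP_\delta$-name for a directed subset of $\PP_\eta/\dot G_\delta$ of size less than $\delta$. Lemma \ref{tail} gives $q_0$, with $\dom(q_0)\subseteq[\delta,\eta)$, forcing $j[\dot G_{\bar\eta}]\subseteq\dot G_\eta$. The condition $\bar p\cup q_0$ forces $\bar p\in\dot G_{\bar\eta}$, and therefore $p\in\dot G_\eta$. Let $q$ be a common extension of it and $p$.
\end{proof}

\begin{defi}
An \emph{$n$-certificate} is a tuple $\langle\lambda,\eta,\PP_\eta,p\rangle$ such that $\eta$ settles $\lambda$, $p\in\PP_\eta$, and $p\forces_\PP\check\lambda\in\dot C^{(n+1)}$.
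\end{defi}

\begin{prop}\label{criterion}
Let $\PP$ be a suitable iteration, not necessarily definable, and let $\delta\in C(\PP)$. Assume:
\begin{itemize}
\item[$(*)$] Whenever $\lambda>\delta$, $p_0\forces_\PP\check\lambda\in\dot C^{(n+1)}$ and $b$ is a set, there are an $n$-certificate $c=\langle\lambda,\eta,\PP_\eta,p\rangle$ with $p\leq p_0$ and a small embedding $j$ for $\delta$ such that $b,c\in\ran(j)$ and $\bar c$ is an $n$-certificate.
\end{itemize}
Then $\PP$ forces that $\delta$ is $C^{(n)}$-extendible.
\end{prop}

\begin{proof}
We verify the characterization of Theorem \ref{magidor} by a density argument. Let $\lambda>\delta$, and let $p_0$ force $\lambda\in\dot C^{(n+1)}$ and $\tau\in V[\dot G]_\lambda$. Let $\eta_0$ be the least stage that settles $\lambda$. Fix a $\PP_{\eta_0}$-name $X$ for $V[\dot G]_\lambda$ all of whose members have the form $\langle\sigma,\emptyset\rangle$, where $\emptyset$ is the weakest condition. Extending $p_0$, we may assume that $\tau\in\dom(X)$.

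Apply $(*)$ with $b=\langle X,\tau\rangle$. Then $\eta\geq\eta_0$ and $\bar c=\langle\bar\lambda,\bar\eta,\PP_{\bar\eta},\bar p\rangle$. Take $q$ as in Lemma \ref{master}, and let $G$ be generic with $q\in G$.

The statement that $\PP_\eta$ forces $X$ to be the $\lambda$th level of its extension is $\Pi_1$. As $\Lambda,\bar\Lambda\in C^{(1)}$, the same statement holds of $\PP_{\bar\eta}$, $\bar X$ and $\bar\lambda$. Since $\bar\eta$ settles $\bar\lambda$, we get $\bar X^G=V[G]_{\bar\lambda}$. Define
\[
j^*:V[G]_{\bar\lambda}\to V[G]_\lambda,\qquad j^*(\sigma^G)=j(\sigma)^G\quad(\sigma\in\dom(\bar X)).
\]
If $V[G]_{\bar\lambda}\models\psi(\sigma^G)$, then some $r\in G_{\bar\eta}$ forces in $\PP_{\bar\eta}$ that $\bar X\models\psi(\sigma)$. This relation is $\Delta_1$, so $j(r)$ forces in $\PP_\eta$ that $X\models\psi(j(\sigma))$. Moreover $j(r)\in G$. The same applies to tuples, so $j^*$ is well defined and elementary. Applying the argument to statements $\sigma=\check\beta$ shows that $j^*$ agrees with $j$ on $\bar\lambda$.

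Finally, $\tau^G=j^*(\bar\tau^G)$, and $\bar\lambda\in(C^{(n+1)})^{V[G]}$ because $\bar p\in G$. Thus $q\leq p_0$ forces that the required small embedding exists.
\end{proof}

\begin{theo}\label{general}
Let $\PP$ be a suitable iteration with a $\Sigma_r$-definable schedule $S$, where $r\geq2$. Suppose that $\delta\in C(\PP)$ reflects every class that is $\Sigma_{r+n}$-definable from the same parameters. Then $\PP$ forces that $\delta$ is $C^{(n)}$-extendible.
\end{theo}

\begin{proof}
Let $\varphi(x)$ be ``$x\in C^{(n+1)}$'', regarded as a $\Sigma_{n+2}$ formula. By Proposition \ref{forcingrel}, the class
\[
A=\{\langle\lambda,\eta,Y,p\rangle:\langle\lambda,\eta,Y\rangle\in S,\ p\in Y,\ \langle p,\check\lambda\rangle\in F_\varphi\}
\]
is $\Sigma_{r+n}$-definable and consists of $n$-certificates. If $p_0\forces\check\lambda\in\dot C^{(n+1)}$, then $\langle\lambda,\eta,\PP_\eta,p\rangle\in A$ for some $p\leq p_0$ and some $\eta$. As $\delta$ reflects $A$, condition $(*)$ holds.
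\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{reflect}, $\delta$ reflects every class that is $\Sigma_{n+m+2}$-definable with parameters in $V_\delta$. By Theorem \ref{general}, it suffices to find a $\Sigma_{m+2}$ schedule and to show that $\delta\in C(\PP)$.

In case (1), the schedule of Lemma \ref{compl} is $\Sigma_{m+2}$. The class $K$ is $\Pi_{m+1}$, so $\delta$ reflects it and $\delta\in C(\PP)$.

In case (2), let $s$ be the given function and use the schedule consisting of the triples $\langle\alpha,\eta,\PP_\eta\rangle$ with $\eta\geq s(\alpha)$. The class $K$ is $\Pi_{m+2}$, so $\delta$ reflects it if $n\geq1$. For $n=0$ we assumed that $\delta\in C(\PP)$.
\end{proof}

Working in $\mathcal L$ instead, Lemma \ref{compl} and Theorem \ref{general} give a version with no definability assumption.

\begin{cor}
Let $\PP$ be any suitable iteration and let $n\geq0$. If $\delta$ reflects every $\Sigma^{\mathcal L}_{n+2}$-definable class, then $\PP$ forces that $\delta$ is $C^{(n)}$-extendible.
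\end{cor}

The hypothesis here is the counterpart, for the predicate $\eta\mapsto\PP_\eta$, of the $\PP$-$\Sigma_{n+1}$-supercompactness assumed in \cite[Theorem 5.4]{BP}.

\begin{remark}
By \cite[Definition 7.1]{BP}, a fitting iteration comes with a $\Delta_2$-definable proper class of cardinals $\kappa$ such that $\PP_\kappa=\PP\cap V_\kappa$ and $\forces V[\dot G]_\kappa=V_\kappa[\dot G_\kappa]$. Each such $\kappa$ settles every $\alpha\leq\kappa$. So Theorem \ref{A}(2), with $m=0$, yields \cite[Theorem 7.5]{BP}. It does not need weak homogeneity, nor the stationarity of that class, nor the regularity of its members. For $n\geq1$ it needs no assumption on $C(\PP)$ either.
\end{remark}

Call an Easton iteration, of set or class length, \emph{progressive} if each $\dot\QQ_\eta$ is forced to be $\eta$-directed closed. A progressive iteration $I$ of set length \emph{seals} $\alpha$ if it has a closure stage $\eta>\alpha$, at most its length, such that $I_\eta$ forces $|V[\dot G_\eta]_\alpha|<\eta$. This is a $\Delta_2$ property of $I$ and $\alpha$. By Lemma \ref{tail}, if $I$ seals $\alpha$, then the length of $I$ settles $\alpha$ in \emph{every} progressive iteration extending $I$.

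\begin{cor}
Every progressive iteration of length $\ORD$ that is $\Delta_2$-definable without parameters preserves all $C^{(n)}$-extendible cardinals, for all $n\geq0$.
\end{cor}

\begin{proof}
By Lemma \ref{settle}, $\PP_\eta$ seals $\alpha$ for all large enough $\eta$. The least such $\eta$ is a $\Delta_2$ function of $\alpha$, and $C(\PP)=\ORD$. Apply Theorem \ref{A}(2) with $m=0$.
\end{proof}

\section{Optimality}

Fix $m\geq1$. We define an iteration that leaves no uncountable limit cardinal outside the class $C^{(m+1)}$ of the ground model. This will make the $\Sigma_{m+1}$ truth of $V$ a $\Delta_2$ notion of the extension. The argument requires no analysis of which large ordinals remain cardinals.

\subsection{The iteration $\mathbb S^m$}
Let $\pi(y,x)$ be a universal $\Pi_m$ formula, so that every $\Pi_m$ formula $\chi(y,a)$ is equivalent to $\pi(y,\langle i,a\rangle)$ for some $i<\omega$. If $\exists y\,\pi(y,x)$ holds, let $w(x)$ be the least rank of a witness. The relation $w(x)=\eta$ is obtained from $\pi$ by quantifying over $V_{\eta+1}$, so it is $\Delta_{m+1}$.

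Call $\eta\geq\omega_1$ \emph{active} if $w(x)=\eta$ for some $x\in V_\eta$. In that case let $g(\eta)$ be the least $\gamma\in[\omega_1,\eta]$ such that there is such an $x$ in $V_\gamma$. Both notions are computed in $V$ and are $\Delta_{m+1}$.

Let $\mathbb S^m$ be the Easton iteration that adds a Cohen real at stage $0$, forces with $\Coll(g(\eta)^+,\eta)$ at each active stage $\eta$, and is trivial at the other stages. The successor cardinal and the collapse are computed in $V[G_\eta]$.

\begin{lemma}
$\mathbb S^m$ is $\Delta_{m+1}$-definable, suitable and weakly homogeneous.
\end{lemma}

\begin{proof}
The iteration is defined by a recursion whose steps are $\Delta_{m+1}$. Given $\mu$, every active $\eta$ above $\sup w[V_\mu]$ has $g(\eta)>\mu$, so the iteration is suitable. Given two conditions $p,q$ of a nontrivial iterand, interchange the values $p(i)$ and $q(i)$ at each coordinate $i\in\dom(p)\cap\dom(q)$. This is a uniformly definable automorphism that makes $p$ compatible with $q$, as required by \cite[Definition 5.3]{BP}.
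\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The implication from right to left is Theorem \ref{A}(1). For the other one, let $W=V[G]$.

By Lemma \ref{tail}, each $V[G_\zeta]$, $\zeta\geq1$, is obtained by adding a Cohen real and then forcing with an $\omega_2$-directed closed poset. So $\omega_1$ and $\omega_2$ are preserved. By \cite[Lemma 13]{Ham03}, the pair $V\subseteq W$ has the $\omega_1$-cover and \emph{$\omega_1$-approximation} properties. The latter says that a set $X\in W$ with $X\subseteq V$ belongs to $V$ provided that $X\cap x\in V$ for every $x\in V$ that is countable in $V$.

Let $\theta$ be a $\beth$-fixed point of $W$ of cofinality greater than $\omega_1$. By Hamkins' uniqueness theorem (\cite[Lemma 7.2]{Rei}; see also \cite[\S2]{BHTU}), $V_\theta$ is the only transitive $M\subseteq W_\theta$ that satisfies Reitz's theory $\mathrm{ZFC}_{\omega_1}$, has these two properties in $W_\theta$, computes $\omega_2$ correctly, and has $\mathcal P(\omega_1)^M=\mathcal P(\omega_1)^V$. This description is evaluated in $W_{\theta+1}$. Hence the function $\alpha\mapsto V_\alpha$ and the class $V$ are $\Delta_2$-definable in $W$ from $z=\mathcal P(\omega_1)^V$.

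\begin{claim}\label{limitcards}
Every uncountable limit cardinal $\nu$ of $W$ is in $(C^{(m+1)})^V$.
\end{claim}

\begin{proof}[Proof of claim]
By the Tarski--Vaught test, it suffices to show that $w(x)<\nu$ for every $x\in V_\nu\cap\dom(w)$. Suppose that $\eta=w(x)\geq\nu$. Then $\eta$ is active and $g(\eta)<\nu$. After stage $\eta$ of the iteration we have $|\eta|\leq g(\eta)^+$. So in $W$,
\[
\nu\leq|\eta|\leq g(\eta)^+<\nu,
\]
which is absurd.
\end{proof}

\begin{claim}\label{shift}
For $k\geq2$, every class that is $\Sigma_{m+k}$-definable in $V$ is $\Sigma_k$-definable in $W$, from the same parameters and $z$.
\end{claim}

\begin{proof}[Proof of claim]
Let $\chi$ be $\Pi_{m+1}$. By Claim \ref{limitcards}, $\chi(x)$ holds in $V$ if and only if there is an uncountable limit cardinal $\nu$ of $W$ with $x\in V_\nu$ and $V_\nu\models\chi(x)$. This is $\Sigma_2$ in $W$. Adding an existential quantifier over $V$ gives the case $k=2$. The other cases follow by induction, since $V$ is $\Delta_2$ in $W$.
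\end{proof}

Now suppose that $\delta$ is $C^{(n)}$-extendible in $W$. Then $z\in W_\delta$. Let $A$ be $\Sigma_{n+m+2}$-definable in $V$ with parameters in $V_\delta$, and let $a\in A$ and $b\in V$. By Lemma \ref{reflect}, it suffices to find in $V$ a small embedding for $\delta$ with $a,b$ in its range and $\bar a\in A$.

Let $A^*$ be the class of triples $\langle x,\alpha,V_\alpha\rangle$ such that $x\in A$, $\alpha\in(C^{(1)})^V$ and $\mathrm{cf}^W(\alpha)>\omega_1$. By Claim \ref{shift}, $A^*$ is $\Sigma_{n+2}$-definable in $W$ with parameters in $W_\delta$, so $\delta$ reflects it in $W$. Choose $\alpha>\delta$ with $a,b\in V_\alpha$ and $\langle a,\alpha,V_\alpha\rangle\in A^*$. Let $j\in W$ be a small embedding for $\delta$ whose range contains $b$ and this triple, and such that the preimage of the triple is in $A^*$. That preimage is $\langle\bar a,\bar\alpha,V_{\bar\alpha}\rangle$. So $h=j\rest V_{\bar\alpha}$ is an elementary embedding of $V_{\bar\alpha}$ into $V_\alpha$ that sends its critical point to $\delta$, has $a,b$ in its range, and has $\bar a\in A$.

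It remains to see that $h\in V$. Let $x\in V$ be countable in $V$, and let $y=\{u\in V_{\bar\alpha}:\exists v\,\langle u,v\rangle\in x\}$. We may assume that $y\neq\emptyset$. As $\bar\alpha$ has uncountable cofinality, there is a surjection $e:\omega\to y$ in $V_{\bar\alpha}$. Then $h(e)\in V$, so
\[
h\rest y=\{\langle e(i),h(e)(i)\rangle:i<\omega\}\in V.
\]
Hence $h\cap x=(h\rest y)\cap x\in V$. By the approximation property, $h\in V$.
\end{proof}

Corollary \ref{char} follows from Theorems \ref{A}(1) and \ref{B}. Theorem \ref{A}(2) is optimal as well. Indeed, for $\mathbb S^m$ the relation ``$\eta$ settles $\alpha$'' is $\Pi_{m+1}$, as it says that for every $\zeta\geq\eta$ the $\zeta$th stage forces the $\Delta_2$ statement $V[\dot G_\zeta]_\alpha=V[\dot G_\eta]_\alpha$. So the least stage settling $\alpha$ is a $\Delta_{m+2}$ function of $\alpha$. Also, $C(\mathbb S^m)$ contains every member of $C^{(m+1)}$.

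\subsection{Vop\v{e}nka's Principle}
For $k\geq0$, let $\VP(\mathbf\Pi_{k+1})$ be the restriction of $\VP$ to classes that are $\Pi_{k+1}$-definable with parameters. It is equivalent to the existence of a proper class of $C^{(k)}$-extendible cardinals \cite{Bag}. Theorems \ref{A} and \ref{B} therefore give:

\begin{cor}
For $m\geq1$ and $n\geq0$, the following are equivalent:
\begin{enumerate}
\item $\VP(\mathbf\Pi_{n+m+1})$.
\item Every suitable iteration that is $\Delta_{m+1}$-definable with parameters forces $\VP(\mathbf\Pi_{n+1})$.
\item $\mathbb S^m$ forces $\VP(\mathbf\Pi_{n+1})$.
\end{enumerate}
\end{cor}

For $m\leq n$, the implication from (1) to (2) is \cite[Theorem 9.6]{BP}. The equivalence shows that the bound there cannot be lowered.

\begin{remark}
Theorem \ref{B} conflicts with the last assertion of \cite[Proposition 9.4]{BP}. Together with \cite[Theorem 9.5]{BP}, that assertion would imply that $\mathbb S^1$ preserves $C^{(2)}$-extendible cardinals, since supercompact cardinals are $\mathbb S^1$-reflecting in the sense of that paper. But $\mathbb S^1$ does not preserve the least one.

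The difficulty lies in the implication from (1) to (3) in \cite[Theorem 9.3]{BP}, which passes from targets in $C^{(n)}$ to targets that are $\Sigma_n$-correct relative to an arbitrary predicate. For the predicate $\{\langle\alpha,V_\alpha\rangle:\alpha\in\ORD\}$ and $n=1$, it would make every extendible cardinal $C^{(2)}$-extendible. Our proofs use nothing from that section. The applications in \cite[Corollaries 9.7 and 9.8]{BP} are unaffected: there every Mahlo cardinal settles itself, so Theorem \ref{A}(2) applies.
\end{remark}

\section{Restoring $C^{(n)}$-extendibility}

Let $\mathcal T$ be the $\Delta_2$-definable class of progressive iterations of set length, each identified with its last stage. Write $I\sqsubseteq J$ if $I$ is an initial segment of $J$. Every $\sqsubseteq$-chain of set length has a least upper bound. So forcing with $\mathcal T$ adds no sets, and it adds a progressive iteration $\PP$ of length $\ORD$ for which Separation and Replacement hold in $\mathcal L$. Note that any $I\in\mathcal T$ can be made to seal any given ordinal by appending trivial iterands.

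We first construct a preparation that anticipates all of its own continuations. The argument is Laver's, in the form used in \cite[Theorem 2]{Ham16}, adapted to small embeddings.

\begin{lemma}\label{laver}
Let $\delta$ be $C^{(n)}$-extendible. There is $\LL\in\mathcal T$ of length $\delta$, with $\LL\subseteq V_\delta$, such that the following holds. Whenever $\LL\sqsubseteq I\in\mathcal T$, $\lambda\in C^{(n+1)}$ and $I,b\in V_\lambda$, there is a small embedding $j:V_{\bar\lambda}\to V_\lambda$ for $\delta$ with $\bar\lambda\in C^{(n+1)}$, $I,b\in\ran(j)$ and $\bar I\sqsubseteq\LL$.
\end{lemma}

\begin{proof}
Let $H\in\mathcal T$ have length $\kappa$. A \emph{failure for $H$} is a triple $\langle\lambda,I,b\rangle$ that refutes the last sentence of the lemma when $\LL$ and $\delta$ are replaced by $H$ and $\kappa$.

Build a continuous, strictly increasing chain $\langle H_i:i<\delta\rangle$ in $\mathcal T\cap V_\delta$, starting with the empty iteration. If $H_i$ has a failure in $V_\delta$, choose one, $\langle\lambda,I,b\rangle$, with $\lambda$ least, and let $H_{i+1}$ properly extend $I$. Otherwise let $H_{i+1}$ be any proper extension of $H_i$ in $V_\delta$. Let $\LL$ be the limit of the chain.

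Suppose that $\LL$ has a failure, and let $\lambda$ be the least first coordinate of one. By Theorem \ref{magidor}, there is a small embedding $j:V_{\bar\Lambda}\to V_\Lambda$ for $\delta$, with $\Lambda,\bar\Lambda\in C^{(n+1)}$, whose range contains $\lambda$ and the chain. The preimage of the chain is $\langle H_i:i<\bar\delta\rangle$, so $j(H_{\bar\delta})=\LL$.

Both $V_\Lambda$ and $V_{\bar\Lambda}$ compute $C^{(n+1)}$ and $\mathcal T$ correctly, and hence they recognize failures correctly. So $\bar\lambda$ is the least first coordinate of a failure for $H_{\bar\delta}$. As $\bar\lambda<\delta$, the construction chose a failure $\langle\bar\lambda,I_0,b_0\rangle$ for $H_{\bar\delta}$ and arranged that $I_0\sqsubseteq\LL$. By elementarity, $\langle\lambda,j(I_0),j(b_0)\rangle$ is a failure for $\LL$. But $j\rest V_{\bar\lambda}$ shows that it is not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
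Let $\LL$ be given by Lemma \ref{laver}. Given $\dot\QQ$ and $\gamma$, let $I^*\in\mathcal T$ consist of $\LL*\dot\QQ$ followed by enough trivial iterands to seal $\gamma$. Let
\[
\RR=\{\langle I,p\rangle:I\in\mathcal T,\ p\in I\},
\]
where $\langle J,q\rangle\leq\langle I,p\rangle$ if $I\sqsubseteq J$ and $q\leq_J p$. This is the two-step forcing that first adds $\PP$ by means of $\mathcal T$ and then forces with $\PP$. So it satisfies the forcing theorem and preserves ZFC. Below $\langle I^*,\emptyset\rangle$, the map $\langle I,p\rangle\mapsto p\rest(\delta+1)$ projects $\RR$ onto $\LL*\dot\QQ$, and no further set of rank below $\gamma$ is added.

The recursion of Proposition \ref{forcingrel} applies to $\RR$, with triples $\langle I,p,\tau\rangle$ in which $\tau$ consists of $I$-names. For $\Sigma_2$ formulas, require that for some $\alpha$ the iteration $I$ seals $\alpha$ and $p\forces_I\varphi^*(\tau,\check\alpha)$. In the inductive step, let $\sigma$ range over $I$-names and quantify over the extensions of $\langle I,p\rangle$ in $\RR$. Since $\RR$ and sealing are $\Delta_2$, for each $\Sigma_k$ formula $\varphi$, $k\geq2$, we obtain a $\Sigma_k$ class $F_\varphi$ satisfying (i) and (ii) for $\RR$. Let $\varphi(x)$ be ``$x\in C^{(n+1)}$'', and let
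\[
A=\{\langle I,p,\lambda\rangle: I\text{ seals }\lambda\text{ and }\langle I,p,\check\lambda\rangle\in F_\varphi\}.
\]
This class is $\Sigma_{n+2}$-definable in $V$ without parameters.

Let $\PP$ be $\mathcal T$-generic and extend $I^*$. By (i), if $\langle\PP_\eta,p,\lambda\rangle\in A$, then $\langle\lambda,\eta,\PP_\eta,p\rangle$ is an $n$-certificate for $\PP$. Clearly $\delta\in C(\PP)$. We verify condition $(*)$ of Proposition \ref{criterion} in $\langle V,\in,\PP\rangle$.

Let $\lambda>\delta$, let $p_0\forces_\PP\check\lambda\in\dot C^{(n+1)}$, and let $b$ be a set. Some initial segment of $\PP$ contains $p_0$, seals $\lambda$, and forces this fact in $\mathcal T$. By (ii) and the genericity of $\PP$, there are $\eta$ and $p\leq p_0$ with $\langle\PP_\eta,p,\lambda\rangle\in A$. Choose $\Lambda\in C^{(n+1)}$ such that $V_\Lambda$ contains this triple, the set $b$, and a witness to the triple's membership in $A$.

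Apply Lemma \ref{laver} to $\Lambda$, $I=\PP_\eta$ and $\langle p,\lambda,b\rangle$. As $\bar\Lambda\in C^{(n+1)}$, we get $\langle\bar I,\bar p,\bar\lambda\rangle\in A$. Also $\bar I\sqsubseteq\LL$, so $\bar I=\PP_{\bar\eta}$. Hence $\langle\bar\lambda,\bar\eta,\PP_{\bar\eta},\bar p\rangle$ is an $n$-certificate. This proves $(*)$, so $\RR$ below $\langle I^*,\emptyset\rangle$ forces that $\delta$ is $C^{(n)}$-extendible.
\end{proof}

A cardinal $\lambda$ is \emph{indestructibly $\Sigma_2$-correct} if $V_\lambda$ is a $\Sigma_2$-elementary substructure of every extension by $\lambda$-directed closed set forcing. Answering a question of Usuba, Goldberg \cite{Gol} showed that if there is a proper class of such cardinals, then an extendible cardinal can be preserved by a set forcing that is not small. He obtained this hypothesis from an extendible cardinal together with a proper class of inaccessible $\Sigma_2$-correct cardinals, and left open whether the latter are needed \cite[\S1]{Gol}. They are not. The device of absorbing a tail of the iteration into a single iterand is taken from \cite[Proposition 3.4]{Gol}.

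\begin{cor}
If $n\geq1$ and $\delta$ is $C^{(n)}$-extendible, then in some class forcing extension $\delta$ is $C^{(n)}$-extendible and there is a club class of indestructibly $\Sigma_2$-correct cardinals.
\end{cor}

\begin{proof}
Let $W$ be an extension as in the proof of Theorem \ref{C}, with $\dot\QQ$ trivial. We first show that if a $\Sigma_2$ statement $\varphi(y)$ can be forced over $W$ by a $\mu$-directed closed poset for every $\mu$, then it holds in $W$.

Suppose that $\langle I,p\rangle$ forces this hypothesis about an $I$-name $\tau$. We may assume that the length $\eta$ of $I$ is a closure stage. Choose $\langle J,q\rangle\leq\langle I,p\rangle$, a $J$-name $\dot{\mathbb B}$ and an ordinal $\alpha$ such that $\langle J,q\rangle$ forces that $\dot{\mathbb B}$ is $\eta$-directed closed and that $\dot{\mathbb B}$ forces $\varphi^*(\tau,\check\alpha)$. If $J$ seals a large enough ordinal, then $q$ forces the same in $J$. By mixing with the trivial poset, we may assume that every condition of $J$ forces the closure of $\dot{\mathbb B}$.

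By Lemma \ref{tail}, $I$ forces that $(J/\dot G_\eta)*\dot{\mathbb B}$ is $\eta$-directed closed. Let $I'\in\mathcal T$ extend $I$ by this single iterand, followed by enough trivial ones to seal $\alpha$. Some $p'\leq p$ forces $\varphi^*(\tau,\check\alpha)$ in $I'$, and then $\langle I',p'\rangle$ forces $\varphi(\tau)$ in $\RR$. The assertion follows by density.

Now work in $W$. For each false $\Sigma_2$ statement $\varphi(y)$, let $f(\varphi,y)$ be the least $\mu$ such that no $\mu$-directed closed poset forces it. The $\lambda\in C^{(2)}$ such that $f(\varphi,y)<\lambda$ for all $y\in W_\lambda$ form a club class. For such a $\lambda$, a $\lambda$-directed closed forcing leaves $W_\lambda$ unchanged and keeps $\lambda$ in $C^{(1)}$. It also makes no false $\Sigma_2$ statement about a member of $W_\lambda$ true. So $\lambda$ is indestructibly $\Sigma_2$-correct.
\end{proof}

\end{document}
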